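\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cExt}{\mathcal{E}xt}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
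\newtheorem*{ThmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Irreducible components of moduli of twisted Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the moduli stack of Higgs bundles on a curve of genus $g\geq 2$, twisted by an arbitrary line bundle $L$. We compute its dimension and show that, in rank at least two, it is irreducible exactly when $\deg L\geq g$ or $L$ is a theta characteristic satisfying a parity condition. For all but finitely many $L$ we list its irreducible components in every rank. When $L$ is effective, we decide which of them meet the semistable locus. The proofs use a dimension formula for pure one-dimensional sheaves on any smooth surface.
\end{abstract}

\maketitle

\section*{Introduction}

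Let $C$ be a smooth connected projective complex curve of genus $g\geq 2$, and let $L$ be a line bundle of degree $\ell$ on $C$. An \emph{$L$-twisted Higgs bundle} is a vector bundle $E$ with a map $\varphi:E\to E\otimes L$. The subject of this paper is the stack $\cM(n,d)$ of all such pairs of rank $n$ and degree $d$.

\subsection*{Motivation}

Nitsure \cite{Nit} constructed the moduli space $M(n,d)$ of semistable $L$-twisted Higgs bundles for every $L$, but most of what is known about it requires $\ell\geq 2g-2$. Twisted Higgs bundles are pure one-dimensional sheaves on the total space of $L$, and the canonical class of this surface has degree
$$\kappa:=2g-2-\ell$$
on $C$. So the range $\ell<2g-2$ is the basic model for moduli of one-dimensional sheaves on surfaces of general type. In this range deformations can be obstructed and the fibres of the Hitchin map have different dimensions. As far as we know, the first questions about $\cM(n,d)$ have remained open there: what is its dimension, when is it irreducible, and what are its components?

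\subsection*{Previous results}

The space $M(n,d)$ is irreducible for $L=\omega_C$ by Simpson \cite{Sim}. Biswas--Gothen--Logares \cite{BGL} proved irreducibility for coprime $(n,d)$ when $\ell\geq 2g-2$ and $L^n\not\cong\omega_C^n$. In rank two, Nitsure \cite{Nit} proved connectedness for every $L$, and Gothen--Oliveira \cite{GO} described the Hitchin fibres for $\ell>0$. Alfaya--Oliveira \cite{AO} observed that $M(n,d)$ can be reducible for $L=\cO_C(x)$.

Nilpotent Higgs fields have been stratified by Jordan type by Mozgovoy--Schiffmann \cite{MS}, Chaudouard--Laumon \cite{CL} and Bozec \cite{Boz}. Savarese--Viviani \cite{SV} found the components of the stack of pure sheaves on a ribbon, by comparing the dimensions of such strata and deforming extensions. Yuan \cite{Yua} bounded the dimension of stacks of sheaves on a fixed non-reduced curve in a surface. Higgs fields lying in one sheet at every point of $C$ are studied by Fr\"uh \cite{Fru}. We use the method of canonical filtrations and dimension counts of \cite{MS,SV,Yua}, but we let the support move.

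\subsection*{Our results}

The first theorem settles dimension and irreducibility for every $L$.

\begin{ThmA}[see \S\ref{sub:irr}]
Let $n\geq 2$.
\begin{enumerate}
\item If $\ell\geq g$, then $\cM(n,d)$ is an integral local complete intersection of dimension $n^2\ell+h^1(L)$. In particular, $M(n,d)$ is irreducible.
\item If $\ell\leq g-1$ and $L^2\not\cong\omega_C$, then $\cM(n,d)$ is reducible of dimension $n^2(g-1)+h^0(L)$, and the scalar Higgs fields form a component.
\item If $L^2\cong\omega_C$, then $\cM(n,d)$ has dimension $n^2(g-1)+h^0(L)+1$. It is irreducible if $(n-1)(h^0(L)+d)$ is odd, and it has exactly two components otherwise.
\end{enumerate}
\end{ThmA}

To describe the components, set $h(m):=\sum_{i=1}^m h^0(L^i)$. Among the partitions $m=\sum b_i$ with $h(m)=\sum h(b_i)$ there is a unique finest one. Let $\lambda$ be a partition of $n$ with $m_k$ parts equal to $k$. The \emph{pieces} of $\lambda$ are the pairs $(k,b)$, where $b$ runs, with multiplicity, through the finest partition of $m_k$. We say that $\lambda$ is \emph{$L$-maximal} if, for every set $I$ of pieces,
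$$
h\Big(\sum_{(k,b)\in I}kb\Big)\leq\sum_{(k,b)\in I}\Big(h(b)+\kappa\binom k2 b\Big).
$$
In \S\ref{sub:comp} we attach an irreducible closed substack $Z_\lambda(d_\bullet)$ to $\lambda$ and an \emph{admissible} sequence of degrees, one for each piece. Its general member is an iterated extension of sheaves of rank $k$ on general spectral curves of degree $b$.

\begin{ThmB}[see Proposition \ref{P:comp} and Theorem \ref{T:main}]
Assume that $L^i\not\cong\omega_C$ for $2\leq i\leq n$. The irreducible components of $\cM(n,d)$ are the substacks $Z_\lambda(d_\bullet)$, where $\lambda$ is an $L$-maximal partition of $n$ and $d_\bullet$ is admissible with sum $d$. Moreover
$$
\dim Z_\lambda(d_\bullet)=\frac{n^2\ell}{2}+\sum_k\Big(\frac{\kappa}{2}k^2m_k+h(m_k)\Big).
$$
\end{ThmB}

The hypothesis excludes finitely many line bundles on $C$. The repetitions in this list are described in Remark \ref{R:repeat}. We next pass to the moduli space.

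\begin{ThmC}[see Theorem \ref{T:ss} and Corollary \ref{C:count}]
Keep the hypothesis of Theorem B.
\begin{enumerate}
\item If $h^0(L)\geq 1$, then $Z_\lambda(d_\bullet)$ meets the semistable locus if and only if $d_\bullet$ satisfies the linear inequalities \eqref{E:ss}.
\item If $h^0(L)\geq 2$ and $\gcd(n,d)=1$, then $M(n,d)$ has $\sum_\lambda T(\lambda)$ irreducible components. The sum is over the $L$-maximal partitions of $n$, and $T(\lambda)$ is the number of spanning trees of the graph with vertices $\{k:m_k>0\}$ and $\min(j,k)m_jm_k\ell$ edges between $j\neq k$. In particular, this number does not depend on $d$.
\end{enumerate}
\end{ThmC}

For example, take $n=3$ and $\ell\leq g-1$ in (2). There are $\ell+2$ components if $h^0(L^2)+h^0(L^3)\leq h^0(L)+\kappa$, and two otherwise.

The main geometric input holds on any smooth quasi-projective surface $S$. The generic Jordan types of a pure one-dimensional sheaf $F$ decompose its support cycle as $\sum_k k\Gamma_k(F)$, see Definition \ref{D:type}.

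\begin{ThmD}[see Theorem \ref{T:strata}]
Let $\Gamma_1,\dots,\Gamma_N$ be effective divisors on $S$ with projective support. The sheaves $F$ with $\Gamma_k(F)=\Gamma_k$ for $k\le N$ and $\Gamma_k(F)=0$ for $k>N$ form a non-empty family of pure dimension
$$
\frac12\Big(\sum_k k\Gamma_k\Big)^2+\frac12\sum_k k^2\,K_S\cdot\Gamma_k,
$$
and the map $F\mapsto(\Gamma_k(F))_k$ is universally open on each stratum.
\end{ThmD}

\subsection*{Open questions}

Two points are not settled here. If $L^i\cong\omega_C$ with $3\leq i\leq n$, the substacks listed in Theorem B are still components, but we do not decide whether there are others. Theorem A(3) shows that for roots of $\omega_C$ the answer can depend on $d$. If $h^0(L)=0$, we decide semistability only for the components whose general spectral curve does not contain the zero section.

\subsection*{Structure of the paper}

Section \ref{S:prelim} fixes notation and recalls known facts. Section \ref{S:strata} treats the dimension, the components and the specializations of the strata. Theorems A and B are proved in Section \ref{S:irr}, and Theorem C in Section \ref{S:ss}.

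\section{Properties of pure sheaves on surfaces}\label{S:prelim}

All stacks are algebraic and locally of finite type over $\mathbb C$. We call a morphism \emph{equidimensional} of relative dimension $\delta$ if it is universally open and its non-empty fibres have pure dimension $\delta$. This property is stable under composition and base change, and it can be tested on a smooth cover of the source. It implies that every component of the source dominates a component of the target.

Let $S$ be a smooth connected quasi-projective surface. A \emph{curve} is an effective divisor with projective support, possibly zero, and $\Div$ is the scheme of curves. We write $\cM_S$ for the stack of pure one-dimensional sheaves with projective support, including the zero sheaf, and $[F]$ for the support cycle of $F$.

\subsection{Extensions and Quot schemes}

The first fact is standard; it holds because the sheaves in $\cM_S$ have projective dimension at most one.

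\begin{fact}\label{F:ext}
Let $F,G\in\cM_S$.
\begin{enumerate}
\item We have $\chi(G,F)=-[G]\cdot[F]$ and $\Ext^2(G,F)=H^1(\cExt^1(G,F))$, and there is an exact sequence
$$0\to H^1(\cHom(G,F))\to\Ext^1(G,F)\to H^0(\cExt^1(G,F))\to0.$$
\item For flat families over a base $Y$, the groups $\Ext^i(G,F)$ are computed locally on $Y$ by a complex of vector bundles $K^0\to K^1\xrightarrow{\partial}K^2$, and the stack of extensions of $G$ by $F$ is $[\{\sigma\in K^1:\partial\sigma=0\}/K^0]$. Its dimension at any point over $y$ is therefore at least $\dim_yY+[G]\cdot[F]$. If the supports have no common component, it is smooth over $Y$ with irreducible fibres.
\end{enumerate}
\end{fact}

\begin{fact}\label{F:quot}
Let $r,l\geq1$.
\begin{enumerate}
\item (Ellingsrud--Lehn \cite{EL}) The quotients of $\cO_S^r$ of length $l$ supported at a given point form a scheme of dimension $rl-1$.
\item (Rego \cite{Reg}) If $B\subset S$ is an integral curve, then $\Quot(\cO_B^r,l)$ is irreducible. Hence so is the stack of torsion-free sheaves on $B$ of given rank and Euler characteristic.
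\item (Chevalley \cite[14.4.4]{EGA}) A dominant morphism from an irreducible scheme of finite type to a smooth variety is universally open if all its non-empty fibres have the same dimension.
\end{enumerate}
\end{fact}

\subsection{Type and canonical filtration}

\begin{defi}\label{D:type}
Let $F\in\cM_S$, and let $B$ be an integral curve with generic point $\eta$ and local equation $y$ at $\eta$. The lengths of the modules $y^{i-1}F_\eta/y^iF_\eta$ form a partition $\lambda_B(F)$. We set
$$\Gamma_k(F):=\sum_B m_k(\lambda_B(F))\,B,$$
where $m_k(\lambda)$ denotes the number of parts of $\lambda$ equal to $k$.
\end{defi}

\begin{rmk}\label{R:fitting}
We have $[F]=\sum k\Gamma_k(F)$, and the scheme-theoretic support of $F$ is $\sum\Gamma_k(F)$. The $j$-th Fitting ideal of $F$ vanishes along $B$ to order $\sum_{r\in\lambda_B(F)}(r-j)_+$, where $x_+=\max(x,0)$.
\end{rmk}

A \emph{generalized bundle} of rank $k$ on a curve $\Gamma$ is a pure $\cO_\Gamma$-module that is locally free of rank $k$ outside a finite set.

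\begin{defi}\label{D:stacks}
Let $\cE_k$ be the stack of curves $\Gamma$ with an exact sequence $0\to F'\to F\to G\to0$ in $\cM_S$, such that $G$ is a generalized bundle of rank $k$ on $\Gamma$ and $I_\Gamma F$ has finite colength in $F'$. Let $\cS_N$ be the stack of curves $\Gamma_1,\dots,\Gamma_N$ with a filtration $0=F_0\subset\dots\subset F_N=F$, such that $(\Gamma_k,F_{k-1}\subset F_k)$ lies in $\cE_k$ for all $k$.
\end{defi}

At a point of $\cS_N$ we have $\Gamma_k=\Gamma_k(F)$, and $F_{k-1}$ is the saturation of $I_{\Gamma_k}F_k$ in $F_k$. Conversely, these formulas attach a point of $\cS_N$ to every $F$ with $\Gamma_k(F)=0$ for $k>N$. Thus $\cS_N\to\cM_S$ is representable and its non-empty geometric fibres are single points, so it preserves dimensions.

\subsection{Spectral curves}\label{sub:spectral}

Now let $\pi:S\to C$ be the total space of $L$, with $C\subset S$ the zero section. The functor $\pi_*$ identifies $\cM_S$ with the stack $\cM$ of all $L$-twisted Higgs bundles \cite{BNR,Sim}. We write $\deg F$ for $\deg\pi_*F$. The curves of degree $m$ over $C$ form the affine space $A_m=\bigoplus_{i=1}^mH^0(L^i)$. For $\Gamma\in A_m$ and $\Gamma'\in A_{m'}$ we have $\Gamma\cdot\Gamma'=mm'\ell$ and $K_S\cdot\Gamma=m\kappa$. Put
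$$c_i:=h^0(L^i),\qquad e_i:=h^1(L^i),\qquad \eps(m):=e_1+\dots+e_m.$$
By Riemann--Roch,
\begin{equation}\label{E:RR}
\dim A_m=h(m)=\tfrac12m(m\ell-\kappa)+\eps(m).
\end{equation}

For $m=\sum b_i$, the addition map $\prod A_{b_i}\to A_m$ is finite. Hence $h$ is superadditive, and the map is surjective if and only if $h(m)=\sum h(b_i)$. So there is a unique finest partition with this property, given by the degrees of the integral summands of a general curve in $A_m$. By superadditivity, $h$ is additive on every subcollection of its parts.

The \emph{type} of a Higgs bundle $F$ of rank $n$ is the partition $\lambda$ of $n$ for which $m_k(\lambda)$ is the degree of $\Gamma_k(F)$. Its number of parts is the degree of the minimal polynomial of $\varphi$ at the generic point of $C$. Writing $m_k=m_k(\lambda)$, we set
$$
v(\lambda):=\sum_k\Big(h(m_k)+\kappa\binom k2m_k\Big),\qquad f(\lambda):=\tfrac12n(n\ell+\kappa)+v(\lambda),\qquad \gamma(\lambda):=h(n)-v(\lambda).
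$$
Thus $\gamma(\lambda)=f(1^n)-f(\lambda)$. From \eqref{E:RR} we get $f(1^n)=n^2\ell+\eps(n)$ and
\begin{equation}\label{E:gamma}
\gamma(\lambda)=\sum_k\frac{k^2-1}2m_k(m_k\ell-\kappa)+\ell\sum_{j<k}jk\,m_jm_k+\eps(n)-\sum_k\eps(m_k).
\end{equation}

A piece $(k,b)$ of $\lambda$ has \emph{rank} $k$ and \emph{value} $v(k,b):=h(b)+\kappa\binom k2b$. It is \emph{mobile} if $h(b)>0$ and \emph{fixed} otherwise. Fixed pieces have $b=1$ and occur only when $c_1=0$; their ranks form a partition $\lambda_C$. For a set $I$ of pieces, let $\lambda_I$ be the partition with $b$ parts equal to $k$ for each $(k,b)\in I$. By the additivity above, $v(\lambda_I)=\sum_Iv(k,b)$. Therefore $\lambda$ is $L$-maximal if and only if $\gamma(\lambda_I)\leq0$ for all $I$.

For partitions $\mu,\lambda$ of the same integer, put $s_j:=\sum_{r\in\lambda}(r-j)_+-\sum_{r\in\mu}(r-j)_+$. The dominance relation $\mu\leq\lambda$ means that $s_j\geq0$ for all $j$. In this case
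\begin{equation}\label{E:dom1}
m_j(\mu)-m_j(\lambda)=2s_j-s_{j-1}-s_{j+1}\leq 2s_j\qquad(j\geq1).
\end{equation}
For any function $w$ with $w(0)=0$, summation by parts gives
\begin{equation}\label{E:dom2}
\sum_{r\in\lambda}w(r)-\sum_{r\in\mu}w(r)=\sum_{j\geq1}s_j\big(w(j+1)-2w(j)+w(j-1)\big).
\end{equation}

\section{The stratification by type}\label{S:strata}

\subsection{Dimension}

In this subsection the surface $S$ is arbitrary.

\begin{thm}\label{T:strata}
The morphism $\cS_N\to\Div^N$ is surjective and equidimensional of relative dimension $\frac12(\sum k\Gamma_k)^2+\frac12\sum k^2K_S\cdot\Gamma_k$.
\end{thm}

\begin{proof}
The sheaf $\bigoplus_j\cO_{D_j}$, where $D_j=\sum_{k\geq j}\Gamma_k$, lies over $(\Gamma_k)$. The morphism $\cS_k\to\Div\times\cS_{k-1}$ is a base change of the one in Proposition \ref{P:step} below. We conclude by induction and the adjunction formula.
\end{proof}

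\begin{prop}\label{P:step}
The morphism $\cE_k\to\Div\times\cM_S$ that remembers $(\Gamma,F')$ is equidimensional of relative dimension $k^2(p_a(\Gamma)-1)+k\,\Gamma\cdot[F']$.
\end{prop}

\begin{proof}
Let $\cB$ be the stack of pairs $(\Gamma,G)$ with $G$ a generalized bundle of rank $k$ on $\Gamma$. Let $\cT$ be the stack of pairs $(\Gamma,T)$ with $T$ an $\cO_\Gamma$-module of finite length $l$. Let $\widetilde\cB$ be the stack of curves $\Gamma$ with an exact sequence
$$0\to G\to V\to T\to0,$$
where $V$ is a vector bundle of rank $k$ on $\Gamma$, $T$ has finite length $l$, and $H^0(G\otimes V^\vee\otimes\omega_\Gamma)=0$. Put $\rho=k^2(p_a(\Gamma)-1)$.

The morphism $\widetilde\cB\to\cT$ is smooth of relative dimension $\rho+kl$, since one chooses first $V$ and then a map $V\to T$. The morphism $\widetilde\cB\to\cB$ is surjective, since $G$ embeds in a sufficiently positive $V$. It is smooth of relative dimension $kl$, because Serre duality gives $\Ext^1_\Gamma(G,V)=0$ and $\dim\Hom(G,V)=kl-\rho$. By Lemma \ref{L:torsion} below, it is now enough to show that
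$$\cE_k\times_\cB\widetilde\cB\longrightarrow\cT\times\cM_S$$
is smooth of relative dimension $\rho+kl-\chi(G,F')$.

By Fact \ref{F:ext}(2), the source is locally an open subset of the zero locus of a section $\partial\sigma$ of $K^2$ on the total space of $K^1$, modulo $K^0$. We show that the derivative of this section along the fibres over $\cT\times\cM_S$ is surjective. Varying $\sigma$ gives the image of $\partial$, whose cokernel is $H^1(\cExt^1(G,F'))$. Every class $\xi\in H^1(\cHom(V,G))$ defines a first-order deformation of $V\to T$ with $\Gamma$ and $T$ fixed. The derivative in this direction is, up to sign, the Yoneda product of $\sigma$ with the induced deformation of $G$. That is, it is the image of $\xi$ under the map induced by
\begin{equation}\label{E:yoneda}
\cHom(V,G)\longrightarrow\cEnd(G)\xrightarrow{\ \sigma\circ\ }\cExt^1(G,F').
\end{equation}
These sheaves live on $\Gamma$, so it suffices to prove that \eqref{E:yoneda} is surjective at each generic point $\eta$ of $\Gamma$.

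The first arrow is an isomorphism at $\eta$. Let $y$ be a local equation of $\Gamma$. As $G_\eta$ is free over $\cO_{\Gamma,\eta}$, we have $\cExt^1(G,F')_\eta=\Hom(G_\eta,F'_\eta/yF'_\eta)$, and $\sigma$ is induced by multiplication by $y$ on $F_\eta$. This map is surjective because $yF_\eta=F'_\eta$. By freeness, every homomorphism $G_\eta\to F'_\eta/yF'_\eta$ factors through it.
\end{proof}

\begin{lemma}\label{L:torsion}
The morphism $\cT\to\Div$ is equidimensional of relative dimension $0$.
\end{lemma}

\begin{proof}
We may assume that $S$ is projective and fix $l\geq1$. Let $\cQ\to\Div$ be the relative Quot scheme with fibres $\Quot(\cO_\Gamma^l,l)$. It is a smooth cover of the length $l$ part of $\cT$, of relative dimension $l^2$. We must show that $\cQ\to\Div$ is equidimensional of relative dimension $l^2$ near a given point $(\Gamma,T)$.

Choose a very ample divisor $H$ missing the support of $T$, and an affine neighbourhood $Y$ of $\Gamma$ in $\Div$. Some function on $Y\times(S\setminus H)$ generates the ideal of the universal curve at the points of $\{\Gamma\}\times\operatorname{supp}T$. For $r\gg0$ it defines a morphism $Y\to W:=H^0(\cO_S(rH))$. Near our point, $\cQ$ is the pull-back of
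$$\cQ_W:=\{(w,T')\in(W\setminus0)\times\Quot(\cO_S^l,l):\ wT'=0\}.$$

The fibres of $\cQ_W\to W\setminus0$ have dimension $l^2$ by Fact \ref{F:quot}(1). By Fact \ref{F:quot}(3), it remains to see that $\cQ_W$ is irreducible. Take $r>l$. For each $T'$, the linear space of sections killing $T'$ has integral general member, by Bertini's theorem. So Fact \ref{F:quot}(2) shows that the locus where $T'$ is supported at $l$ distinct points is dense in $\cQ_W$. Such points impose independent conditions on $W$, hence this locus is open in a vector bundle over an irreducible variety.
\end{proof}

\subsection{Irreducible components of the strata}\label{sub:comp}

From now on $S$ is the total space of $L$. Let $\cS_\lambda$ be the part of $\cS_n$ lying over $\prod_kA_{m_k(\lambda)}$. By Theorem \ref{T:strata}, it has pure dimension $f(\lambda)$ and each of its components dominates $\prod_kA_{m_k(\lambda)}$.

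Number the pieces $(k_1,b_1),\dots,(k_t,b_t)$ of $\lambda$ so that the fixed ones come first, by increasing rank, and equal pieces are consecutive. Let $P\subset\prod A_{b_i}$ be the dense open set of tuples of integral curves $(B_i)$ in which the curves of the mobile pieces are distinct from each other and from $C$. For a fixed piece, $B_i=C$.

Suppose that $\Gamma_k(F)=\sum_{k_i=k}B_i$ for all $k$. Put $F^t=F$, and let $F^{i-1}$ be the saturation of $I_{B_i}F^i$ in $F^i$. Then $G^i:=F^i/F^{i-1}$ is torsion-free of rank $k_i$ on $B_i$. Let $\cX_\lambda(d_\bullet)\to P$ be the stack of these filtered sheaves with $\deg G^i=d_i$, and let $Z_\lambda(d_\bullet)$ be the closure of its image in $\cM$.

\begin{defi}
The sequence $d_\bullet\in\mathbb Z^t$ is \emph{admissible} if $d_i\leq d_{i-1}+k_i\ell$ whenever the pieces $i-1$ and $i$ are fixed and have the same rank.
\end{defi}

\begin{prop}\label{P:comp}
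The stack $\cX_\lambda(d_\bullet)$ is non-empty if and only if $d_\bullet$ is admissible. It is then irreducible of dimension $f(\lambda)$, with irreducible fibres over $P$. Every irreducible component of $\cM$ is of the form $Z_\lambda(d_\bullet)$.
\end{prop}

When all pieces are fixed, these are Jordan strata of the nilpotent cone; compare \cite{MS,Boz} and \cite[Theorem A]{SV}.

\begin{proof}
We build the filtration one step at a time. Each step is a base change of an open and closed part of $\cE_{k_i}\to\Div\times\cM_S$, so it is equidimensional. This gives the dimension. It remains to study the fibre of the $i$-th step over a given $F^{i-1}$.

If the piece is mobile, then $B_i$ is not a component of the support of $F^{i-1}$. The fibre is non-empty and irreducible by Facts \ref{F:ext}(2) and \ref{F:quot}(2).

If the piece is fixed, then $\cExt^1(G^i,F^{i-1})=\cHom(G^i,H)$ with $H=F^{i-1}|_C\otimes L$, and $H$ modulo torsion is $G^{i-1}\otimes L$. By Fact \ref{F:ext}(1), the fibre maps onto the stack of generically surjective maps $G^i\to H$, with irreducible fibres of constant dimension. The latter stack is a vector bundle over the stack of injections $(G^{i-1}\otimes L)^\vee\to(G^i)^\vee$. This in turn is open in the irreducible stack of extensions of a coherent sheaf on $C$, of given rank and degree, by a fixed bundle. It is non-empty exactly when $k_i>k_{i-1}$ or $d_i\leq d_{i-1}+k_i\ell$, where $k_0=0$. Since the fibre has pure dimension, it is irreducible.

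Finally, the generic point of a component of $\cM$ comes from a generic point of some $\cS_\lambda$. It lies over the generic point of $\prod_kA_{m_k(\lambda)}$, hence in the image of some $\cX_\lambda(d_\bullet)$.
\end{proof}

\begin{rmk}\label{R:repeat}
A general member of $Z_\lambda(d_\bullet)$ determines $\lambda$, and it determines $(B_i)$ up to permutations of equal mobile pieces. Suppose that the pieces $i,i+1$ both equal a mobile piece $(k,b)$. Then $F^{i+1}/F^{i-1}$ is in general a vector bundle on $B_i\cup B_{i+1}$, so the transposition replaces $(d_i,d_{i+1})$ by $(d_{i+1}-kb^2\ell,\,d_i+kb^2\ell)$. These substitutions generate all coincidences among the $Z_\lambda(d_\bullet)$.
\end{rmk}

\subsection{Specializations}

\begin{defi}\label{D:refine}
Choose a partition $\mu_i$ of $k_i$ for each mobile piece $(k_i,b_i)$ of $\lambda$, and a partition $\mu_C\leq\lambda_C$. The union $\mu$ of $\mu_C$ and $b_i$ copies of each $\mu_i$ is called a \emph{refinement} of $\lambda$.
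\end{defi}

\begin{prop}\label{P:special}
If $Z_\lambda(d_\bullet)\subseteq Z_\mu(d'_\bullet)$, then $\mu$ is a refinement of $\lambda$.
\end{prop}

\begin{proof}
Write a general $F\in Z_\lambda(d_\bullet)$ as the limit of a one-parameter family in $\cS_\mu$. Let $Q_k(x)$ be the monic polynomial defining $\Gamma_k$ in this family. The characteristic polynomial $\prod Q_k^k$ has a limit and the addition maps are finite, so each $\Gamma_k$ has a limit $\overline\Gamma_k$. For an integral curve $B$, let $\mu_B$ be the partition with $\operatorname{mult}_B\overline\Gamma_k$ parts equal to $k$.

The minors of size $n-j$ of $x-\varphi$ are divisible by the monic polynomial $\prod Q_k^{(k-j)_+}$, and this persists in the limit. By Remark \ref{R:fitting}, $\mu_B\leq\lambda_B(F)$ for every $B$, which is the claim.
\end{proof}

\section{Irreducible components}\label{S:irr}

\subsection{The classification}

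\begin{thm}\label{T:main}
Let $\lambda$ be a partition of $n$ and let $d_\bullet$ be admissible. If $\lambda$ is $L$-maximal, then $Z_\lambda(d_\bullet)$ is an irreducible component of $\cM$. The converse holds if $L^i\not\cong\omega_C$ for $2\leq i\leq n$.
\end{thm}

The proof rests on the next two propositions and on the numerical lemmas of \S\ref{sub:num}. Call a set $I$ of pieces a \emph{tail} if no fixed piece in $I$ has larger rank than a fixed piece outside $I$.

\begin{prop}\label{P:deform}
Let $I$ be a tail of $\lambda$, and let $a$ be the number of parts of $\lambda_I$. If $\gamma(\lambda_I)>0$ and $L^{a+1}\not\cong\omega_C$, then $Z_\lambda(d_\bullet)$ is not a component of $\cM$.
\end{prop}

\begin{prop}\label{P:compare}
Assume $\ell\leq g-1$. Let $\lambda$ be $L$-maximal, and let $\mu$ be a refinement of $\lambda$ with $m_j(\mu)\ell\leq\kappa$ for all $j\geq2$. Then $v(\mu)\leq v(\lambda)$.
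\end{prop}

\begin{proof}[Proof of Theorem \ref{T:main}]
We first note that, for every $L$,
\begin{equation}\label{E:size}
\text{if $Z_\mu(d'_\bullet)$ is a component of $\cM$, then $m_k(\mu)\ell\leq\kappa$ for every part $k\geq2$ of $\mu$.}
\end{equation}
Otherwise, the pieces of rank at most $k$ form a tail with $\gamma>0$, by Lemma \ref{L:size}. Its number of parts $a$ satisfies $(a+1)\ell>2g-2$, so Proposition \ref{P:deform} applies.

If $\ell\geq g$, then $\kappa<\ell$. By \eqref{E:size} and Lemma \ref{L:size}, all components have type $(1^n)$, and this is the only $L$-maximal partition. Since all $Z_{(1^n)}(d_\bullet)$ have the same dimension, the theorem follows. Assume from now on that $\ell\leq g-1$.

Let $\lambda$ be $L$-maximal, and let $Z_\mu(d'_\bullet)$ be a component containing $Z_\lambda(d_\bullet)$. By Proposition \ref{P:special}, \eqref{E:size} and Proposition \ref{P:compare}, we have $f(\mu)\leq f(\lambda)$. So the two substacks are equal.

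Conversely, suppose that $\gamma(\lambda_I)>0$ for some set $I$, and put $M=|\lambda_I|$. A partition with $\gamma>0$ has a part larger than $1$, so any such $\lambda_I$ has fewer than $n$ parts. By Proposition \ref{P:deform}, it is enough to replace $I$ by a tail. If there are no fixed pieces, $I$ is already a tail. Otherwise $c_1=0$, and Lemma \ref{L:small}(3) applied to $(1^M)\leq\lambda_I$ shows that $M\ell>\kappa$. Put $\theta=c_{M+1}$ and $J=\{(k,b):v(k,b)\leq\theta kb\}$. This is a tail, since $v(k,1)/k=\kappa(k-1)/2$ for a fixed piece. By Lemma \ref{L:large},
$$
\gamma(\lambda_J)\geq h(M)-\theta M+\sum_J\big(\theta kb-v(k,b)\big)\geq h(M)-\theta M+\sum_I\big(\theta kb-v(k,b)\big)=\gamma(\lambda_I)>0.
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:deform}]
Let $F\in Z_\lambda(d_\bullet)$ be general. Put $M=|\lambda_I|$ and $\Delta=\sum_{i\notin I}B_i$. Let $F'$ be the saturation of $I_\Delta F$ in $F$, and let $F''=F/F'$. Since $I$ is a tail, $F'$ has type $\lambda_I$ and $F''$ has type $\lambda_{I^c}$. By Lemma \ref{L:gap} we have $\eps(a)=\eps(M)$. Hence Lemma \ref{L:equations} below gives $\dim_{F'}\cM\geq M^2\ell+\eps(M)=f(1^M)$.

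Let $\mathcal Y$ be the stack of extensions of an object of $\cS_{\lambda_{I^c}}$ by an arbitrary object of $\cM$, and let $y\in\mathcal Y$ be our extension. By Fact \ref{F:ext}(2),
$$\dim_y\mathcal Y\geq f(1^M)+f(\lambda_{I^c})+M(n-M)\ell=f(\lambda)+\gamma(\lambda_I).$$

The morphism $\mathcal Y\to\cM$ is representable, and the points of its fibre over $F$ are pure quotients $Q$ of $F$ of rank $n-M$ over $C$. The curve $\sum\Gamma_k(Q)$ takes finitely many values on this fibre, so it equals $\Delta$ near $y$. There $Q$ is a quotient of $F''$ of the same rank, hence $Q=F''$. So $\mathcal Y\to\cM$ is quasi-finite at $y$, and $\dim_F\cM>f(\lambda)$.
\end{proof}

The next lemma is an explicit form of the fact, due to Martinengo \cite{Mar}, that the Hitchin map annihilates obstructions.

\begin{lemma}\label{L:equations}
Let $(E,\varphi)$ have rank $M$ and minimal polynomial of degree $a$. Near this point, $\cM$ is cut out by $q$ equations in a smooth stack of dimension $q+M^2\ell+\eps(a)$, for some $q$.
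\end{lemma}

\begin{proof}
Choose a reduced effective divisor $D$ on $C$ with $H^1(\cEnd E\otimes L(D))=0$. The stack of $L(D)$-twisted Higgs bundles is smooth at $(E,\varphi)$, of dimension $M^2(\ell+\deg D)$. On a chart, choose trivializations and a coordinate $z$ near each $p\in D$, and write the Higgs field as $R_p/z+\psi_p(z)$ with $\psi_p$ regular. The ideal $J$ of $\cM$ is generated by the $M^2\deg D$ entries of the matrices $R_p$.

Let $\alpha=(\alpha_i)\in\bigoplus_{i=1}^aH^0(\omega_C\otimes L^{-i})$, a space of dimension $\eps(a)$. The residue theorem for $\sum_i\frac1i\alpha_i\tr(\varphi^i)$ gives
$$\sum_{p\in D}\tr\Big(R_p\sum_i\alpha_i(p)\,\psi_p(0)^{i-1}\Big)\in J^2.$$
At our point, the coefficients of this relation are given by the restriction to $D$ of $\sum\alpha_i\varphi^{i-1}\in H^0(\cEnd E\otimes\omega_C\otimes L^{-1})$. This section is non-zero for $\alpha\neq0$, by the definition of $a$. Restriction to $D$ is injective by Serre duality. By Nakayama's lemma, $\eps(a)$ of the generators of $J$ are redundant.
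\end{proof}

\begin{proof}[Proof of Proposition \ref{P:compare}]
We have $\kappa>0$. Use the notation of Definition \ref{D:refine}, and call a mobile piece \emph{split} if $\mu_i\neq(k_i)$ and \emph{whole} otherwise. Let $s_j$ be the numbers attached to $\mu_C\leq\lambda_C$, and put
$$z_j=m_j(\mu_C),\qquad q_j=\big\lceil\tfrac12(z_j-m_j(\lambda_C))_+\big\rceil,\qquad y_j=\sum_{i\text{ split}}b_i\,m_j(\mu_i).$$
By \eqref{E:dom1}, $q_j\leq\min(s_j,z_j)$. Note that $q_j>0$ forces $c_1=0$. For $j\geq2$, Lemma \ref{L:small}(1),(2) and the additivity of $h$ on the pieces of rank $j$ give
$$h(m_j(\mu))\leq\sum_{i\text{ whole},\,k_i=j}h(b_i)+\kappa y_j+\kappa q_j.$$
Writing $m=m_1(\mu)$, we obtain
\begin{equation}\label{E:vmu}
v(\mu)\leq h(m)+\sum_{\substack{i\text{ whole}\\k_i\geq2}}v(k_i,b_i)+\kappa\sum_{i\text{ split}}b_i\sum_{\substack{j\in\mu_i\\j\geq2}}\Big(\binom j2+1\Big)+\kappa\sum_{j\geq2}\Big(\binom j2z_j+q_j\Big).
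\end{equation}
We will also use the elementary inequality
\begin{equation}\label{E:box}
\binom j2+1\leq \frac{j(k-1)}2\qquad\text{for }1\leq j<k\text{ and }k\geq3.
\end{equation}

\underline{Case I:} $m\ell\leq\kappa$.

Let $I$ consist of the pieces of rank $1$ and the split pieces of rank $2$. Let $y$ be the contribution to $y_1$ of the split pieces of rank at least $3$. Then $m\leq|\lambda_I|+y+2q_1$. By Lemma \ref{L:small} and the $L$-maximality of $\lambda$,
$$h(m)\leq h(|\lambda_I|)+\kappa y+\kappa q_1\leq v(\lambda_I)+\kappa y+\kappa q_1.$$
Insert this in \eqref{E:vmu}. By \eqref{E:box}, a split piece of rank $k_i\geq3$ contributes at most $\kappa\binom{k_i}2b_i\leq v(k_i,b_i)$. By \eqref{E:dom2}, the terms in $z_j$ and $q_j$ add up to at most $\kappa\sum_{r\in\lambda_C}\binom r2$, which is the value of the fixed pieces outside $I$. Hence $v(\mu)\leq v(\lambda)$.

\underline{Case II:} $m\ell>\kappa$.

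Put $\theta=c_{m+1}$ and $I=\{(k,b):v(k,b)\leq\theta kb\}$. By $L$-maximality and Lemma \ref{L:large},
\begin{equation}\label{E:vla}
v(\lambda)\geq h(|\lambda_I|)+v(\lambda_{I^c})\geq h(m)-\theta m+\sum_i\max\big(v(k_i,b_i),\theta k_ib_i\big).
\end{equation}
In \eqref{E:vmu}, write $h(m)=(h(m)-\theta m)+\theta m$ and assign $\theta$ to each part of $\mu$ equal to $1$. Each mobile piece then contributes no more to \eqref{E:vmu} than to \eqref{E:vla}. This is clear for whole pieces, and it follows from \eqref{E:box} for split ones.

For the fixed pieces, put $w(j)=\max(\kappa\binom j2,\theta j)$. We must show that
$$\sum_{r\in\lambda_C}w(r)\geq\theta z_1+\kappa\sum_{j\geq2}\Big(\binom j2z_j+q_j\Big).$$
The numbers $\alpha_j=w(j+1)-2w(j)+w(j-1)$ and $\beta_j=w(j)-\kappa\binom j2$ are non-negative. By \eqref{E:dom2}, the difference of the two sides is at least $\sum_{j\geq2}(\alpha_js_j+\beta_jz_j-\kappa q_j)$. So it suffices to prove $\alpha_j+\beta_j\geq\kappa$ for $j\geq2$. If $\beta_j=0$, then $\alpha_j\geq\kappa$. Otherwise $w(j)=\theta j$ and $w(j-1)=\theta(j-1)$, so
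$$\alpha_j+\beta_j=w(j+1)-\theta-\kappa\binom j2\geq\frac j{j+1}w(j+1)-\kappa\binom j2\geq\frac{\kappa j}2\geq\kappa.$$
\end{proof}

\subsection{Numerical lemmas}\label{sub:num}

We use two standard bounds for line bundles on $C$. If $\deg N>0$, then $h^0(N)\leq\deg N$. If $N$ is effective, then $h^0(N\otimes N')\leq\deg N+h^0(N')$.

\begin{lemma}\label{L:small}
Put $\bar h(m)=h(m)-mc_1$. This function is non-decreasing.
\begin{enumerate}
\item If $m\geq1$ and $m\ell\leq\kappa$, then $c_m\leq\kappa$.
\item If $m\geq p\geq1$ and $m\ell\leq\kappa$, then $\bar h(m)-\bar h(m-p)\leq\kappa\lceil p/2\rceil$.
\item Let $\mu\leq\lambda$, with $m_j(\mu)\ell\leq\kappa$ for all $j$. If $c_1=0$, or if $\mu$ and $\lambda$ have the same number of parts, then $v(\mu)\leq v(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We always have $c_i\geq c_1$ for $i\ge1$, which gives monotonicity. Since $\bar h(1)=0$, part (2) follows once we know that $c_{i-1}+c_i\leq\kappa+c_1$ for $2\leq i\leq m$. If $\ell\leq0$, this and (1) hold because $c_i\leq1$ and $\kappa\geq2$.

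Let $\ell\geq1$. Then $c_m\leq m\ell\leq\kappa$. The bundle $N=\omega_C\otimes L^{-i}$ has degree $\nu\geq\ell$, and Riemann--Roch gives
$$c_{i-1}+c_i=\kappa-2\nu+h^0(N)+h^0(N\otimes L).$$
If $N$ is effective, the last two terms add up to at most $2\nu+c_1$. Otherwise they add up to at most $\nu+\ell\leq2\nu$.

For (3), part (2) and \eqref{E:dom1} give $\bar h(m_j(\mu))-\bar h(m_j(\lambda))\leq\kappa s_j$. Sum over $j$ and use \eqref{E:dom2} with $w(r)=\binom r2$.
\end{proof}

\begin{lemma}\label{L:large}
If $m\ge0$ and $m\ell>\kappa$, then $h(M)\geq h(m)+c_{m+1}(M-m)$ for all $M\geq0$.
\end{lemma}

\begin{proof}
We have $(m+1)\ell>2g-2$, so $c_{m+1}\geq g$. Moreover $c_i\leq g$ if $i\ell\leq2g-2$, and $c_i=i\ell+1-g$ otherwise. Hence $c_i\leq c_{m+1}$ for $i\leq m$, and $c_i\geq c_{m+1}$ for $i>m$.
\end{proof}

\begin{lemma}\label{L:size}
If the largest part of $\lambda$ is $k\geq2$ and $m_k\ell>\kappa$, then $\gamma(\lambda)>0$.
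\end{lemma}

\begin{proof}
Here $\ell\geq1$, so $e_i\leq g-1=(\kappa+\ell)/2\leq m_k\ell$ for all $i\geq1$. In \eqref{E:gamma}, the $k$-th term of the first sum is positive and $\eps(n)\geq\eps(m_k)$. For $j<k$ we have
$$\frac{j^2-1}2m_j(m_j\ell-\kappa)+jk\,m_jm_k\ell-\eps(m_j)\geq m_jm_k\ell\Big(jk-\frac{j^2-1}2-1\Big)\geq0.$$
The remaining terms are non-negative.
\end{proof}

\begin{lemma}\label{L:gap}
Let $\lambda$ be a partition of $M$ with $a$ parts. If $\gamma(\lambda)>0$ and $L^{a+1}\not\cong\omega_C$, then $\eps(M)=\eps(a)$.
\end{lemma}

\begin{proof}
If $\ell\leq0$, then $c_i\leq1$ and $\kappa\geq2$, so $\gamma(\lambda)\leq\sum_{k\geq2}(k-k(k-1))m_k\leq0$. Hence $\ell\geq1$.

Suppose that $\eps(M)>\eps(a)$. Put $N=\omega_C\otimes L^{-a-1}$ and $\nu=\deg N=\kappa-a\ell$. Then $N\otimes L^{-j}$ is effective for some $j$ with $0\leq j\leq M-a-1$. In particular $\nu\geq j\ell$, and $\nu\geq1$ because $N$ is not trivial.

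Write $M=ka+b$ with $k\geq1$ and $1\leq b\leq a$, and put $m=a-b$. The partition $\mu=((k+1)^b,k^m)$ is dominated by $\lambda$, so $\gamma(\lambda)\leq\gamma(\mu)$ by Lemma \ref{L:small}(3). Substitute $\kappa=\nu+a\ell$ and $\eps(b)=h(b)+\frac12b(\nu+m\ell)$ in \eqref{E:gamma}. This gives
$$
\gamma(\mu)=\sum_{m<i\leq M}\Big(e_i-\frac{k+1}2\nu\Big)-h(b)\leq\sum_{u=a+1-M}^bx(u)-h(b),\qquad x(u):=h^0(N\otimes L^u)-\nu.
$$
The standard bounds give three estimates:
\begin{enumerate}
\item[(a)] $x(u)\leq0$ for $u\leq0$;
\item[(b)] $x(u)\leq c_{u+j}-j\ell$ for $u\geq-j$, where $c_0=1$;
\item[(c)] $x(u)\leq u\ell$ for $u>-j$.
\end{enumerate}
If $j=0$, then (a) and (b) give $\sum x(u)\leq h(b)$. If $j\geq1$, use (a) for $u<-j$, (b) for $-j\leq u\leq b-j$, and (c) for the last $j$ terms. We get
$$\sum x(u)\leq 1+h(b)-(b+1)j\ell+jb\ell\leq h(b).$$
In both cases $\gamma(\lambda)\leq0$, a contradiction.
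\end{proof}

\subsection{Irreducibility and dimension}\label{sub:irr}

\begin{proof}[Proof of Theorem A]
The substack $Z_{(n)}(d)$ consists of the scalar Higgs fields and has dimension $n^2(g-1)+c_1$. In cases (1) and (3) we have $c_1<c_2\leq c_3\leq\cdots$. So $h$ is strictly superadditive, $(1^n)$ has a single piece, and there is a single substack $Z_{(1^n)}(d)$. Its dimension is $n^2\ell+\eps(n)$.

(1) Since $\kappa<\ell$, \eqref{E:size} shows that $Z_{(1^n)}(d)$ is the only component. We have $\eps(a)=e_1$ for all $a\geq1$, so $\cM(n,d)$ is a local complete intersection by Lemma \ref{L:equations}. The bundle $L^n$ is globally generated, hence a general spectral curve is smooth. Over such curves $\cM(n,d)$ is a relative Picard stack. It is therefore generically reduced, and so reduced.

(2) By \eqref{E:gamma}, $\gamma((n))=\frac12(n^2-1)(\ell-\kappa)+\eps(n)-\eps(1)$. As $\ell\leq\kappa$, Lemma \ref{L:gap} shows that this is not positive. So $(n)$ is $L$-maximal, as is $(1^n)$, and both give components by Theorem \ref{T:main}. Every partition of $n$ is a refinement of $(n)$. By \eqref{E:size} and Proposition \ref{P:compare}, no component has larger dimension than $Z_{(n)}(d)$.

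(3) Here $\kappa=\ell=g-1$ and $\eps(n)=c_1+1$. Suppose that a component has type $\lambda\neq(1^n),(n)$. By \eqref{E:size}, $m_k\leq1$ for $k\geq2$, so $\lambda$ has parts of at least two sizes. Let $j<k$ be the two smallest sizes, and let $I$ be the tail of pieces of rank at most $k$. By \eqref{E:gamma}, $\gamma(\lambda_I)\geq jk\,m_j\ell-e_1>0$. Since $\lambda_I$ has at least two parts, this contradicts Proposition \ref{P:deform}. This proves the dimension formula, and the only possible second component is $Z_{(n)}(d)$.

Let $q=h^0(\cEnd_0E\otimes L)$ for a general bundle $E$, where $\cEnd_0$ denotes traceless endomorphisms. The component dominating the stack of bundles has dimension $n^2(g-1)+c_1+q$. Hence $q\leq1$, and $Z_{(n)}(d)$ is a component if and only if $q=0$. The trace form on $\cEnd_0E\otimes L$ is non-degenerate with values in $\omega_C$, so the parity of $h^0$ is a deformation invariant by Mumford \cite{Mum}. Evaluating it at $E=\cO_C^{n-1}\oplus N$ with $\deg N=d$ gives $q\equiv(n-1)(c_1+d)\pmod2$.
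\end{proof}

\section{The semistable locus}\label{S:ss}

In this section $\lambda$ has no fixed pieces, which is automatic if $h^0(L)\geq1$. With the notation of \S\ref{sub:comp}, put
$$w_{ij}:=\min(k_i,k_j)\,b_ib_j\ell,\qquad\delta_i:=d_i-\sum_{j<i}w_{ij},\qquad d:=\sum_id_i.$$

\begin{thm}\label{T:ss}
The substack $Z_\lambda(d_\bullet)$ contains a semistable Higgs bundle if and only if
\begin{equation}\label{E:ss}
\sum_{i\in I}\delta_i+\sum_{\substack{i,j\in I\\i<j}}w_{ij}\leq\frac dn\sum_{i\in I}k_ib_i\qquad\text{for all }I\subseteq\{1,\dots,t\}.
\end{equation}
\end{thm}

\begin{proof}
Fix $(B_i)\in P$, and let $\cZ$ be the reduced fibre of $\cX_\lambda(d_\bullet)$ over it. It is irreducible by Proposition \ref{P:comp}. For $F\in\cZ$, let $F_I$ be the largest subsheaf supported on $\bigcup_{i\in I}B_i$. As semistability is open, the theorem follows from two claims about a general $F\in\cZ$.

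\underline{Claim 1:} $\deg F_I$ is the left-hand side of \eqref{E:ss}.

Put $D_j=\sum_{k_i\geq j}B_i$. Choose line bundles $N_j$ on $D_j$ so that $F^\circ=\bigoplus N_j$ lies in $\cZ$. The claim holds for $F^\circ$, because the largest subsheaf of $N_j$ supported on a subcurve $D'$ is $N_j(D'-D_j)|_{D'}$.

The units of $\pi_*\cEnd(F^\circ)$ form a smooth affine group scheme over $C$. Its torsors form a smooth stack \cite[Proposition 1]{Hei}, of dimension
$$-\chi(\cEnd F^\circ)=\frac12\Big(\sum_jD_j\Big)^2+\frac12\sum_j(2j-1)K_S\cdot D_j=\dim\cZ.$$
Twisting $F^\circ$ by torsors is fully faithful, and it carries the subsheaves $F^\circ_I$ along in flat families. So the connected component of the trivial torsor has dense image in $\cZ$, and $\deg F_I$ is constant on this image.

\underline{Claim 2:} The maximal destabilizing subsheaf $F'$ of $F$ is one of the $F_I$.

On a dense open substack $U\subset\cZ$, the sheaves $F'$ form a flat family. So $u(F)=\det\pi_*F'$ defines a morphism $U\to\operatorname{Pic}(C)$. Since $F'$ is saturated, it is enough to exclude that $F'$ has rank $s$ on some $B=B_i$ with $0<s<k=k_i$.

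Suppose it does. On a smooth open set $B'\subset B$ disjoint from the other curves, choose a basis $v_1,\dots,v_k$ of $F$ such that $v_1,\dots,v_s$ is a basis of $F'$. For $p,q\in B'$, let $F_{p,q}$ be the sheaf that agrees with $F$ away from $p,q$ and equals
$$\cO(q-p)v_1\oplus\cO v_2\oplus\dots\oplus\cO v_{k-1}\oplus\cO(p-q)v_k$$
on $B'$. This is a family in $\cZ$ with $F_{p,p}=F$, so $F_{p,q}\in U$ for general $(p,q)$. The saturated subsheaf of $F_{p,q}$ induced by $F'$ has the same rank and degree as $F'$, so it is the maximal destabilizing subsheaf. Hence
$$u(F_{p,q})=u(F)\otimes\cO_C(\pi(q)-\pi(p))\neq u(F).$$

On the other hand, at each of $p$ and $q$ the stalk of $F_{p,q}$ is obtained from that of $F$ by an element of $\mathrm{SL}_k(\mathbb C(B))$. Write these elements as products of elementary matrices, and multiply the off-diagonal entries by a parameter. This gives a map $\mathbb A^1\to\cZ$ joining $F$ to $F_{p,q}$. As $\operatorname{Pic}(C)$ contains no rational curve, $u(F_{p,q})=u(F)$, a contradiction.
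\end{proof}

\begin{cor}\label{C:count}
If $h^0(L)\geq2$ and $\gcd(n,d)=1$, then exactly $T(\lambda)$ of the substacks $Z_\lambda(d_\bullet)\subset\cM(n,d)$ meet the semistable locus.
\end{cor}

The count is the one used by Oda--Seshadri \cite{OS} for compactified Jacobians.

\begin{proof}
The sequence $c_i$ is strictly increasing, so the pieces of $\lambda$ are the pairs $(k,m_k)$ with $m_k>0$. By Remark \ref{R:repeat}, distinct sequences $d_\bullet$ give distinct substacks.

Put $x_i=k_ib_id/n-\delta_i$. The inequalities \eqref{E:ss} say that $x$ lies in the zonotope of the graph with $w_{ij}$ edges between $i$ and $j$. This zonotope is tiled by unimodular lattice parallelepipeds, one for each spanning tree \cite{Sta}. Their facets lie in hyperplanes on which $\sum_{i\in I}x_i$ is an integer, for proper non-empty subsets $I$. The vectors $x$ run through a translate of the lattice which avoids these hyperplanes, because $\gcd(n,d)=1$. So each parallelepiped contains exactly one of them.
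\end{proof}

For coprime $(n,d)$ the semistable locus is a $\mathbb G_m$-gerbe over $M(n,d)$. Theorem C therefore follows from Theorems \ref{T:main} and \ref{T:ss} and Corollary \ref{C:count}.

\end{document}
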